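\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\id}{\mathrm{id}}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Multicomponent pentagon maps and labelled forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the natural constructions of bijective multicomponent pentagon maps from the pentagon map of a factorized group. Up to an identity factor, they correspond bijectively to certain labelled forests, and they produce exponentially many non-isomorphic indecomposable $n$-component pentagon maps from a single one. For arbitrary pentagon maps we prove that the maps of Kassotakis and their direct products are the only compositions that always solve the pentagon equation.
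\end{abstract}

\maketitle

\section{Introduction}

A map $S:\X\times\X\to\X\times\X$ is a \emph{pentagon map} on the set $\X$ if
\begin{align}\label{pentagon}
S_{12}S_{13}S_{23}=S_{23}S_{12}
\end{align}
holds on $\X^3$. Here $S_{ij}$ applies $S$ to the $i$-th and $j$-th factors, and maps are composed from right to left. A pentagon map on $\X^n$ is said to have $n$ components.

Equation (\ref{pentagon}) underlies the theory of multiplicative unitaries \cite{BS93} and is tied to incidence geometry \cite{DS} and to the tetrahedron equation \cite{KS}; a survey of its set-theoretical solutions is \cite{Maz}. A basic source of pentagon maps is the exact factorization $G=AB$ of a group \cite{BS93,BS98,KS}. Colazzo, Okni\'nski and Van Antwerpen \cite{COV} proved that every finite bijective pentagon map arises in this way, up to an identity factor; see \cite{CJ} for the related Hopf algebras. Recently Kassotakis \cite[Theorem 4.3]{Kas} showed that, for any pentagon map $R$, certain compositions ${}^{(n)}T^{i,k,l}$ of the maps $R_{ij}$ are $n$-component pentagon maps. He also wrote down more general compositions, which he did not study.

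In this article we ask for \emph{all} constructions of this kind. We answer the question in two settings. For the maps of factorized groups, and so for all finite bijective inputs, we allow any formula with a bijective output; it may invert $R$ and repeat variables. For arbitrary, possibly non-invertible, inputs we allow any composition of the maps $R_{ij}$ and of permutations. The first problem is a multicomponent analogue, for (\ref{pentagon}), of Wada's problem on braid group representations given by group words \cite{Wada}.

Some of the factorizations that appear in the answer are known. The paths in our list are the group versions of the Drinfeld double and of the polyubles of Fock and Rosly \cite{FR,LM}; for the multiplicative unitary of a double see \cite{BS93,Roy}. Graphs of diagonal subgroups were used to study factorizations of direct powers in \cite{PS}, and trees describe the fixed point free pairs of endomorphisms of a power of a simple group \cite{Tsang}. To our knowledge the general family, and the fact that it is complete, are new.

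In Section \ref{sec2} we define constructions and attach a factorized group to each of them. In Section \ref{sec3} we associate a pentagon map to every admissible labelled forest, and we prove the main result, Theorem \ref{main}: up to an identity factor, every construction is given by exactly one forest. The key step extends Kan's theorem on cogroups \cite{Kan} to factorized groups. As a consequence, one finite pentagon map yields exponentially many indecomposable $n$-component maps. Finally, in Section \ref{sec4} we turn the theorem of Kassotakis into a necessary and sufficient condition, and we show that all the maps ${}^{(n)}T^{i,k,l}$ correspond to the same forest, which has a single edge.

\section{Factorized groups and pentagon maps}\label{sec2}

Two pentagon maps are \emph{isomorphic} if they are conjugate by $\phi\times\phi$ for a bijection $\phi$. Pentagon maps on $\X$ and $\X'$ have a direct product on $\X\times\X'$. We write $S\times\id_E$ for the direct product of $S$ with the identity map of $E\times E$.

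\begin{definition}
A \emph{factorized group} is a group $G$ with subgroups $A,B$ such that every $g\in G$ is uniquely a product $g=p(g)q(g)$ with $p(g)\in A$, $q(g)\in B$. A \emph{morphism} $(G,A,B)\to(G',A',B')$ is a homomorphism that sends $A$ into $A'$ and $B$ into $B'$.
\end{definition}

Since also $G=BA$, the roles of $A$ and $B$ may be exchanged. A group $H$ gives two factorized groups, $H_A=(H,H,1)$ and $H_B=(H,1,H)$. If $G$ acts on a group $M$ by automorphisms $m\mapsto{}^gm$, then $M\rtimes G$ is factorized by $A$ and $M\rtimes B$. We call it the \emph{$B$-extension} of $G$ by $M$. The inclusions of $M_B$ and of $G$, and the projection onto $G$, are morphisms. The $A$-extensions are defined symmetrically.

Every factorized group carries the bijective pentagon map \cite{BS98,KS}
\begin{align}\label{RG}
R_G:(x,y)\mapsto(u,v),\qquad u=x\,p(y)^{-1},\qquad v=q(u)\,y.
\end{align}
For $H_B$ it is $(x,y)\mapsto(x,xy)$, and for $H_A$ it is $(x,y)\mapsto(xy^{-1},y)$. We use the following result.

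\begin{thm}[{\cite[Theorem 1.1 and the paragraph after it]{COV}}]\label{cov}
Every bijective pentagon map on a finite non-empty set is isomorphic to $R_\Gamma\times\id_E$ for a factorized group $\Gamma$ and a set $E$.
\end{thm}

To compare notations, the map $s$ of \cite{COV} is ours conjugated by the flip, and the pair $(a,x)$ there corresponds to $\delta_x(a)x^{-1}\in\Gamma$.

The group $\Gamma$ can be recovered from the map by explicit formulas. For a bijective map $S$ we write $S(x,y)=(x*y,\,x\circ y)$, and we denote the second component of $S^{-1}(x,y)$ by $x\backslash y$.

\begin{lemma}\label{formulas}
Let $S=R_\Gamma\times\id_E$ and $S(e,e)=(e,e)$. Then $e=(1,\xi_0)$ for some $\xi_0\in E$. For $x=(g,\xi)$ and $y=(h,\xi')$ we have $x*e=x$, $e\circ y=y$ and
\begin{align}\label{terms}
\begin{aligned}
\bar x&:=(x\backslash e)*x=(g^{-1},\xi_0),&
x\cdot y&:=\overline{y\backslash\overline{x*(e*y)}}=(gh,\xi_0),\\
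P(x)&:=e*(e*x)=(p(g),\xi_0),&
Q(x)&:=(x\backslash e)\backslash e=(q(g),\xi_0),\\
x^0&:=w\backslash w=(1,\xi),&
[x,y]&:=(\bar x\backslash y^0)*\bar x=(g,\xi'),
\end{aligned}
\end{align}
where $w=x*(e*\bar x)$. In particular, an isomorphism from $R_\Gamma\times\id_E$ to $R_{\Gamma'}\times\id_{E'}$ induces an isomorphism of factorized groups $\Gamma\to\Gamma'$.
\end{lemma}

\begin{proof}
By (\ref{RG}), $R_\Gamma(g,g)=(g,g)$ forces $p(g)=q(g)=1$. The formulas follow by substitution from
\[
x*y=(g\,p(h)^{-1},\xi),\qquad x\backslash y=(q(g)^{-1}h,\xi').
\]
For the last line one uses $g=q(g^{-1})^{-1}p(g^{-1})^{-1}$, which gives $w=(q(g^{-1})^{-1},\xi)$. An isomorphism sends $e$ to a point with the same property, so it commutes with the operations (\ref{terms}).
\end{proof}

A family of maps $G^m\to G^n$, one for each factorized group $G$, is \emph{natural} if it commutes with morphisms. Factorized groups are defined by identities in the product, the inverse, $p$ and $q$. Hence there is a free factorized group on $m$ generators. Evaluating at these generators shows that the natural maps are exactly those given by fixed formulas in the four operations.

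\begin{definition}\label{construction}
An \emph{$n$-component construction} is a natural map $W:G^n\times G^n\to G^n\times G^n$ which is a bijective pentagon map on $G^n$ for every factorized group $G$.
\end{definition}

By Lemma \ref{formulas}, the natural maps are also exactly those that can be written in terms of $R_G$, $R_G^{-1}$ and the point $1$, with variables permuted, repeated or omitted at will. In particular, the maps ${}^{(n)}T^{i,k,l}$ of \cite{Kas}, applied to $R_G$, are constructions.

We need two facts about free objects.

\begin{lemma}\label{free}
A. Let $(F,A_F,B_F)$ be a free factorized group of finite rank. There are a $B$-extension $M\rtimes F$ and a morphism $\delta:F\to M\rtimes F$, which is a section of the projection, such that $\delta(t)=t$ only for $t\in A_F$. The same holds with $A$ and $B$ exchanged.

B. Two natural maps that agree on all finite factorized groups are equal.
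\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

A \emph{retract} is a functor $G\mapsto\Phi(G)\subseteq G^n$, where $\Phi(G)$ is the image of a natural idempotent map $\rho:G^n\to G^n$. A \emph{group retract} is a retract with a natural group law. Its unit is $(1,\dots,1)$, by naturality for $1\to G$.

\begin{prop}\label{reduction}
Let $W$ be an $n$-component construction. There are group retracts $\tilde G,\tilde A,\tilde B$, which form a factorized group for every $G$, a retract $E$, and a natural bijection $G^n\to\tilde G\times E$ that carries $W$ to $R_{\tilde G}\times\id_E$.
\end{prop}

\begin{proof}
Put $e=(1,\dots,1)$. Naturality gives $W(e,e)=(e,e)$. The inverse of $W$ is natural too, so the definitions in (\ref{terms}), with $S=W$, give natural maps on $G^n$. Let $\tilde G,\tilde A,\tilde B,E$ be the images of $x\mapsto\bar{\bar x}$, $P$, $Q$ and $x\mapsto x^0$. We claim the following.
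\begin{itemize}
\item These four maps are idempotent.
\item $\tilde G$ is a group with product $x\cdot y$, unit $e$ and inverse $\bar x$. It is factorized by $\tilde A,\tilde B$, with projections $P,Q$.
\item $x\mapsto(\bar{\bar x},x^0)$ is a bijection onto $\tilde G\times E$ with inverse $[\,\cdot\,,\cdot\,]$, and it carries $W$ to $R_{\tilde G}\times\id_E$.
\end{itemize}
Each claim is a finite list of identities between natural maps. They hold for finite $G$ by Theorem \ref{cov} and Lemma \ref{formulas}, hence for all $G$ by Lemma \ref{free}B.
\end{proof}

\section{Labelled forests and multicomponent pentagon maps}\label{sec3}

\subsection{The pentagon map of a forest}
We use the four symbols $1,A,B,G$ as labels, ordered by $1\subset A\subset G$ and $1\subset B\subset G$.

\begin{definition}\label{forest}
A \emph{labelled graph} is a finite bipartite graph with vertex classes $U,V$, possibly empty or with multiple edges, and without isolated vertices. Each vertex $w$ has a label $L_w$. Each edge $\eps$ has a label $L_\eps\neq1$ that contains the labels of its ends. Vertices labelled $1$ are leaves. Isomorphisms preserve $U$, $V$ and the labels.

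A labelled graph is an \emph{admissible forest} if
\begin{enumerate}
\item[(a)] it has no cycles;
\item[(b)] $L_\eps$ is the smallest label that contains the labels of both ends of $\eps$;
\item[(c)] in each component, the vertices labelled $1$ or $A$ span a non-empty subtree, and so do the vertices labelled $1$ or $B$.
\end{enumerate}
\end{definition}

Given a labelled graph $\F$ and a factorized group $G$, we read the labels as subgroups of $G$ and put $G^\F:=\prod_\eps L_\eps$. We embed
\[
A^\F:=\prod_{u\in U}L_u,\qquad B^\F:=\prod_{v\in V}L_v
\]
into $G^\F$ by copying the entry at each vertex to all the edges at that vertex.

\begin{prop}\label{exact}
The triple $(G^\F,A^\F,B^\F)$ is a factorized group for every $G$ if and only if $\F$ is an admissible forest.
\end{prop}

\begin{proof}
The triple is a factorized group exactly when, for all $g_\eps\in L_\eps$, the system
\begin{align}\label{system}
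g_\eps=h_uh_v^{-1}\qquad\text{for every edge }\eps=(u,v)\in U\times V
\end{align}
has a unique solution with $h_w\in L_w$. We may assume that $\F$ is connected. Let $D$ be the set of vertices labelled $1$ or $B$, and $D'$ the set of those labelled $1$ or $A$.

Suppose first that (\ref{system}) is always uniquely solvable, and take $G=\Z_A$. Then $h_w=0$ on $D$, the other $h_w$ are arbitrary integers, and $g_\eps$ is an arbitrary integer whenever $L_\eps\supseteq A$. Uniqueness shows that $D\ne\emptyset$. Existence shows that an edge with both ends in $D$ has $L_\eps\not\supseteq A$. Moreover, a signed sum of the differences $h_u-h_v$ vanishes along any cycle, and along any path with both ends in $D$. So these cycles and paths contain no edge with $L_\eps\supseteq A$, that is, they lie in $D$. In particular $D$ is connected. With $G=\Z_B$ we get the same statements for $D'$. This proves (b). A cycle would lie in $D\cap D'$, which consists of leaves, so (a) and (c) follow.

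Conversely, let $\F$ be an admissible tree. Let $\Pi=(w_0,\dots,w_k)$ be the shortest path from $D$ to $D'$. If $k=0$, then $w_0$ is labelled $1$ and $h_{w_0}=1$. If $k>0$, the labels along $\Pi$ are $B,G,\dots,G,A$, and its edges are labelled $G$. The equations on $\Pi$ then say that $h_{w_i}=c_ih_{w_0}$, where $c_i$ is a given product of elements $g_\eps^{\pm1}$. The remaining conditions on $\Pi$ are $h_{w_0}\in B$ and $c_kh_{w_0}\in A$. Their only solution is $h_{w_0}=q(c_k)^{-1}$.

Now let an edge $\eps$ outside $\Pi$ join $w$ to a vertex $w'$ farther from $\Pi$. Since $D$ and $D'$ are subtrees that meet $\Pi$, we have $L_w\subseteq L_{w'}=L_\eps$. So the equation of $\eps$ determines $h_{w'}\in L_{w'}$ uniquely from $h_w$. Moving away from $\Pi$, we solve (\ref{system}) uniquely.
\end{proof}

For an admissible forest we write $R_\F$ for the pentagon map (\ref{RG}) of $G^\F$. The proof above computes its projections, so $R_\F$ is explicit.

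As an example, take a star with centre in $V$ labelled $G$, and with $n\geq2$ leaves labelled $A,B,G,\dots,G$. Then $G^\F=G^n$, $A^\F=A\times B\times G^{n-2}$, and $B^\F$ is the diagonal. We obtain the $n$-component pentagon map
\begin{align}\label{star}
u_i=x_i\,d(y)\,y_i^{-1},\qquad v_i=d(u)\,y_i,\qquad\text{where}\quad d(x):=p(x_1x_2^{-1})^{-1}x_1 .
\end{align}

\subsection{Natural group structures}
Kan's theorem \cite{Kan} (see also \cite[Chapter 9]{Ber}) states that every representable functor from groups to groups is naturally isomorphic to a direct power $H\mapsto H^I$. We extend it to retracts on factorized groups.

\begin{thm}\label{kan}
Every group retract $\Phi$ is naturally isomorphic to a finite direct product of copies of $A$, $B$ and $G$. The non-trivial natural homomorphisms from such a product to $G$ are the projections onto its factors.
\end{thm}

\begin{proof}
We start with an elementary observation.
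\begin{itemize}
\item[$(\dagger)$] Let $w(z)$ be a reduced word in a free basis $z=(z_\alpha)$. If $w(z'z'')=w(z')w(z'')$ for two independent copies $z',z''$ of the basis, then $w$ is empty or equals some $z_\alpha$.
\end{itemize}
Indeed, the substitution $z_\alpha\mapsto z'_\alpha z''_\alpha$ creates no cancellation, and in the result all letters from $z'$ must precede all letters from $z''$.

The functors $H\mapsto\Phi(H_A)$ and $H\mapsto\Phi(H_B)$ are retracts of $H\mapsto H^n$, so they are represented by finitely generated groups. By Kan's theorem we may identify
\[
\Phi(H_A)=H^r,\qquad \Phi(H_B)=H^s .
\]
Thus $\Phi(G)$ has subgroups $A^r$ and $B^s$. Since $\Phi(G)$ is the fixed point set of $\rho$, every $B$-extension satisfies
\[
\Phi(M\rtimes G)=\Phi(M_B)\rtimes\Phi(G)=M^s\rtimes\Phi(G).
\]

\emph{Step 1. Let $\chi:\Phi(G)\to G$ be a natural map. Suppose that in every $B$-extension $\chi(mx)=\chi(x)$ for all $m\in\Phi(M_B)$, $x\in\Phi(G)$. Then $\chi$ takes values in $A$. The same holds with $A$ and $B$ exchanged.}

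Let $F$ be free on $x_1,\dots,x_n$, and put $x=\rho(x_1,\dots,x_n)\in\Phi(F)$. With $\delta$ as in Lemma \ref{free}A, we have $\delta(x)=mx$ for some $m\in\Phi(M_B)$. Hence $\delta(\chi(x))=\chi(mx)=\chi(x)$, and so $\chi(x)\in A_F$. Every element of every $\Phi(G)$ is the image of $x$ under a morphism, which proves the claim.

\emph{Step 2. For each $j\le s$ there is exactly one natural homomorphism $\theta_j:\Phi(G)\to G$ whose restriction to $B^s$ is the $j$-th coordinate.}

Fix $x\in\Phi(G)$. In each $B$-extension, conjugation by $x$ is an automorphism of $M^s$, natural in the $G$-group $M$. Take for $M$ the free group on the symbols ${}^gm_i$, with $g\in G$ and $i\le s$. We see that the $j$-th coordinate of $x(m_1,\dots,m_s)x^{-1}$ is given, for all $M$, by one word $w_j$ in these symbols. Conjugation is multiplicative, so by $(\dagger)$ the word $w_j$ is empty or a single symbol. If $G$ acts trivially on $M$, the morphism $M\times G\to M_B$ shows that $x$ centralizes $M^s$. Therefore $w_j={}^{\theta_j(x)}m_j$ for a unique $\theta_j(x)\in G$, that is,
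\begin{align}\label{conj}
x\,(m_1,\dots,m_s)\,x^{-1}=\bigl({}^{\theta_1(x)}m_1,\dots,{}^{\theta_s(x)}m_s\bigr).
\end{align}
By uniqueness, $\theta_j$ is a homomorphism and is natural in $G$. For $x\in B^s$ the left side of (\ref{conj}) is computed in $\Phi((M\rtimes B)_B)=(M\rtimes B)^s$, so $\theta_j(x)=x_j$. Finally, let $\chi$ be any natural homomorphism with this restriction. Applying $\chi$ to (\ref{conj}) gives ${}^{\chi(x)}m_j={}^{\theta_j(x)}m_j$, so $\chi=\theta_j$.

Symmetrically, for each $i\le r$ there is exactly one natural homomorphism $\eta_i:\Phi(G)\to G$ whose restriction to $A^r$ is the $i$-th coordinate.

\emph{Step 3. The list of natural homomorphisms.}

By $(\dagger)$, a natural homomorphism $\chi:\Phi(G)\to G$ restricts on $A^r$ to a coordinate $i$ or to the trivial map, in which case we put $i=0$. In the same way its restriction to $B^s$ defines an index $j$. We call $(i,j)$ the type of $\chi$. By Step 2, $\chi=\eta_i$ if $i\ne0$, and $\chi=\theta_j$ if $j\neq0$. By Step 1, $\chi$ takes values in $A$ if $j=0$, and in $B$ if $i=0$. In particular the type $(0,0)$ belongs only to the trivial homomorphism.

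So the non-trivial natural homomorphisms are the $\eta_i$ and the $\theta_j$, and each index $i\geq1$, and each index $j\ge1$, occurs in the type of exactly one of them. Suppose that $k$ of them have both indices non-zero. Together they define a natural homomorphism
\[
\Theta:\Phi(G)\to\Phi_0(G):=G^k\times A^{r-k}\times B^{s-k}.
\]
It maps $A^r$ and $B^s$ isomorphically onto the two factors of the coordinatewise factorization of $\Phi_0(G)$. If $\Phi$ is given as a product of copies of $A,B,G$, the $\eta_i$ and $\theta_j$ are its projections. This proves the second statement of the theorem.

\emph{Step 4. $\Theta$ is bijective.}

Each element of $\Phi_0(G)$ is uniquely $\Theta(a)\Theta(b)$ with $a\in A^r$, $b\in B^s$. Sending it to $ab\in\Phi(G)$ defines a natural map $\mu$ with $\Theta\mu=\id$. Hence $\Theta$ is onto. Its kernel $K$ is a group retract, because $x\mapsto x\,\mu(\Theta(x))^{-1}$ retracts $\Phi$ onto $K$. Moreover $K(H_A)$ and $K(H_B)$ are trivial for every $H$. So Step 1, for $K$, applies in both of its forms to each coordinate map $K(G)\subseteq G^n\to G$. These maps take values in $A\cap B=1$, and $K$ is trivial.
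\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
Let $W$ be an $n$-component construction. There are an admissible forest $\F$, a retract $E$ and a natural bijection $G^n\to G^\F\times E(G)$ that carries $W$ to
\[
R_\F\times\id_{E(G)}
\]
for every factorized group $G$. The forest is unique up to isomorphism. The forests that occur are exactly those with at most $n$ edges labelled $A$ or $G$, and at most $n$ edges labelled $B$ or $G$.
\end{thm}

\begin{proof}
Let $\tilde G,\tilde A,\tilde B,E$ be as in Proposition \ref{reduction}. By Theorem \ref{kan}, each of $\tilde G,\tilde A,\tilde B$ is the direct product of the images of its non-trivial natural homomorphisms to $G$, and each image is one of $A,B,G$.

We define a labelled graph $\F$. Its edges are the non-trivial natural homomorphisms $\tilde G\to G$. We put those of $\tilde A$ in $U$ and those of $\tilde B$ in $V$. All of them are labelled by their images. An edge $\chi$ joins $\chi|_{\tilde A}$ to $\chi|_{\tilde B}$; when one of these restrictions is trivial, we use instead a new leaf labelled $1$ in the corresponding class. No vertex is isolated, since $\tilde A$ and $\tilde B$ embed in $\tilde G$. By definition,
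\[
(\tilde G,\tilde A,\tilde B)\cong(G^\F,A^\F,B^\F)
\]
naturally, and $\F$ is an admissible forest by Proposition \ref{exact}.

Suppose that $W$ is also naturally isomorphic to $R_{\F'}\times\id_{E'}$. By Lemma \ref{formulas}, the factorized groups $G^\F$ and $G^{\F'}$ are naturally isomorphic. By the second statement of Theorem \ref{kan}, the recipe above applied to $G^{\F'}$ returns $\F'$. Hence $\F\cong\F'$.

Finally, let $\F$ have $r$ edges labelled $A$ or $G$, and $s$ edges labelled $B$ or $G$. As a set, $G^\F$ is naturally $A^r\times B^s$. If $\F$ occurs, counting elements for $(\Z/2)_A$ and $(\Z/2)_B$ gives $r,s\le n$. Conversely, if $r,s\le n$, then $G^n$ is naturally $G^\F\times E$ with $E=A^{n-r}\times B^{n-s}$, and $R_\F\times\id_E$ is a construction.
\end{proof}

Different forests can already be distinguished on one finite input. We call a pentagon map \emph{indecomposable} if it is not isomorphic to a direct product of two pentagon maps on sets with more than one element.

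\begin{corollary}\label{many}
Let $A,B,G$ be pairwise non-isomorphic finite non-abelian simple groups, for instance $G=\mathrm{Alt}(60)$, with $A=\mathrm{Alt}(5)$ acting regularly and $B=\mathrm{Alt}(59)$. Then non-isomorphic admissible forests give non-isomorphic pentagon maps, even after identity factors are added. If $\F$ is a tree, $R_\F$ is indecomposable.

In particular, $R_G$ yields at least $2t_n$ pairwise non-isomorphic indecomposable pentagon maps on $G^n$, where $t_n$ is the number of rooted trees with $n$ vertices.
\end{corollary}

\begin{proof}
By Lemma \ref{formulas}, the map determines $(G^\F,A^\F,B^\F)$. The factors $L_\eps$ are the minimal normal subgroups of $G^\F$. The factors $L_w\neq1$ are the minimal normal subgroups of $A^\F$ and of $B^\F$. Their isomorphism types give the labels. Such a factor $L_w$ fails to centralize $L_\eps$ exactly when $w$ is an end of $\eps$, and the missing ends are the leaves labelled $1$. So $\F$ is determined.

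Suppose that $R_\F$ is a direct product of two pentagon maps. By Theorem \ref{cov} and Lemma \ref{formulas}, they are $R_{\Gamma'}$ and $R_{\Gamma''}$ with $G^\F=\Gamma'\times\Gamma''$ as factorized groups; no identity factors appear, by cardinality. Each of the simple groups $L_\eps$, $L_w$ lies in $\Gamma'$ or in $\Gamma''$. These two centralize each other, so all edges at a vertex lie in the same one. If $\F$ is connected, one of $\Gamma',\Gamma''$ is trivial.

For the count, label all vertices of a rooted tree by $G$, attach to the root a leaf labelled $1$, and place this leaf in $U$ or in $V$.
\end{proof}

We close the section with some remarks.
\begin{itemize}
\item By \cite{Otter}, $t_n\sim c\,\alpha^nn^{-3/2}$ with $c>0$ and $\alpha=2.955\ldots$. So the number of indecomposable maps in Corollary \ref{many} grows exponentially.
\item The edge with $L_u=A$, $L_v=B$ gives $R_G$. The paths labelled $A,G,\dots,G,B$ give the polyubles, and (\ref{star}) with $n=2$ is the double.
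\item The theorem covers all finite bijective inputs. Consider a formula in $R^{\pm1}$ that turns every bijective pentagon map $R$ into a bijective pentagon map. For $R=R_G\times\id_E$ it acts separately on $G^n$ and on $E^n$. On $E^n$ each of its components is one of the variables. For finite $E$, the identities $x*e=x$ and $e\circ y=y$ of Lemma \ref{formulas} force this part to be the identity. So the output is again $R_\F$ times an identity factor.
\item The formulas also give birational pentagon maps. Let $G$ be a connected complex algebraic group with closed subgroups $A,B$ such that $A\times B\to G$ is an open embedding. The rational maps $G^m\to G$ that are regular at $(1,\dots,1)$ and send it to $1$ form a factorized group, which contains the coordinate maps. Hence every identity between natural maps holds as an identity of rational maps. For example, (\ref{star}) is a birational pentagon map on $GL_m^{\,n}$ when $p,q$ are given by the Gauss decomposition.
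\end{itemize}

\section{Transfer like pentagon maps revisited}\label{sec4}

We now let $R$ be an arbitrary pentagon map on $\X$, not necessarily invertible. We number the factors of $\X^n\times\X^n$ by $1,\dots,2n$.

\begin{definition}
Let $I=(i_1,\dots,i_l)$ and $J=(j_1,\dots,j_k)$ be lists in $\{1,\dots,n\}$, without repetitions, whose only common entry is $i_1=j_k$. The \emph{block} with support $I\cup J$ is
\[
T_{I,J}:=t_1t_2\cdots t_l,\qquad t_m:=R_{i_m,n+j_1}R_{i_m,n+j_2}\cdots R_{i_m,n+j_k}.
\]
\end{definition}

Up to a renumbering of the components, the blocks are the maps ${}^{(n)}T^{i,k,l}$ of \cite{Kas}. Theorem 4.3 of that paper states that every block is a pentagon map. We prove the converse, allowing also letters that act inside one copy of $\X^n$, letters in reversed position, and permutations.

\begin{thm}\label{words}
Let $W$ be a composition of letters $R_{ij}$, $1\le i\neq j\le2n$, and of permutations of the $2n$ factors. The following are equivalent.
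\begin{enumerate}
\item[(i)] $W$ is a pentagon map on $\X^n$ for every pentagon map $R$.
\item[(ii)] $W$ is a pentagon map for $R(x,y)=(x,xy)$ and for $R(x,y)=(xy^{-1},y)$, on every group.
\item[(iii)] After moving the permutations to the left, and exchanging adjacent letters with disjoint subscripts, $W$ becomes a possibly empty product of blocks with pairwise disjoint supports.
\end{enumerate}
\end{thm}

\begin{proof}
A product of blocks with disjoint supports is a direct product of pentagon maps, so (iii) implies (i). Clearly (i) implies (ii). Assume (ii), and write $W=\sigma W_0$ with $\sigma$ a permutation and $W_0$ a product of letters.

First take $R(x,y)=(x,x+y)$ on $\Z$. Then $W(x,y)=(Kx+Ly,\,Cx+Ny)$, where $K,L,C,N$ are non-negative integer matrices. Modulo any $m$, this is a finite bijective pentagon map that fixes $(0,0)$. Theorem \ref{cov} and Lemma \ref{formulas} give $x*0=x$ and $0\circ y=y$ modulo every $m$. So $K$ and $N$ are identity matrices. The first component of (\ref{pentagon}) at $(0,0,z)$ now reads $(L+L^2)z=0$, whence $L=0$. Thus the matrix of $W$ is lower unitriangular, and its off-diagonal entries lie in the block $C$.

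The matrix of $W_0$ is a product of elementary matrices $1+E_{ji}$, one for each letter $R_{ij}$. Entry by entry, it is at least $1+\sum E_{ji}$. It follows that $\sigma$ is the identity, and that every letter has the form $R_{i,n+j}$ with $i,j\le n$.

Read $W$ from left to right. Let $\phi_j(x)$ be the product of the variables $x_i$ over the letters $R_{i,n+j}$ with given $j$. Let $\psi_i(y)$ be the product of the variables $y_j$ over the letters $R_{i,n+j}$ with given $i$. For the two maps in (ii), $W(x,y)$ equals $(x,\phi(x)y)$ and $(x\psi(y)^{-1},y)$ respectively, with componentwise products. Equation (\ref{pentagon}) gives
\[
\phi(\phi(x)y)=\phi(x)\phi(y),\qquad \psi(y\psi(z))=\psi(y)\psi(z).
\]
These are identities between positive words in a free group, so we may compare them letter by letter. We obtain
\begin{align}\label{compare}
\begin{aligned}
\phi_j=x_{i_1}\cdots x_{i_l}\ne1&\quad\Longrightarrow\quad\phi_{i_1}=\phi_j,\quad\phi_{i_2}=\dots=\phi_{i_l}=1,\\
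\psi_i=y_{j_1}\cdots y_{j_k}\ne1&\quad\Longrightarrow\quad\psi_{j_k}=\psi_i,\quad\psi_{j_1}=\dots=\psi_{j_{k-1}}=1.
\end{aligned}
\end{align}

Call an index $c$ a \emph{core} if $\phi_c\ne1$ and $\psi_c\neq1$. An index $i$ occurs in some $\phi_j$ exactly when $\psi_i\ne1$. So by (\ref{compare}), a non-empty word $\phi_j$ contains exactly one core $c$, once and in first position, and $\phi_j=\phi_c$. Every core occurs in some $\phi_j$, so $\phi_c$ begins with $x_c$. Symmetrically, a non-empty word $\psi_i$ contains exactly one core $c$, once and in last position, $\psi_i=\psi_c$, and $\psi_c$ ends with $y_c$ for every core.

For a core $c$, let $I_c$ and $J_c$ be the lists of indices in $\phi_c$ and $\psi_c$. The multiplicity of $x_i$ in $\phi_c$ equals that of $y_c$ in $\psi_i$. It is therefore $1$ if $\psi_i=\psi_c$, and $0$ otherwise. Hence $I_c$ lists the set $\{i:\psi_i=\psi_c\}$ without repetitions, and likewise $J_c$ lists $\{j:\phi_j=\phi_c\}$. An index that lies in both $I_c$ and $J_{c'}$ is a core, so it equals $c$ and $c'$. Thus the $T_{I_c,J_c}$ are blocks with disjoint supports, and their product has the same words $\phi_j,\psi_i$ as $W$.

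Consequently this product and $W$ consist of the same letters, each occurring once, and any two letters that share a subscript come in the same order in both. So they differ by exchanges of adjacent letters with disjoint subscripts.
\end{proof}

It remains to locate these maps in the list of Theorem \ref{main}.

\begin{prop}\label{blocks}
For $R=R_G$, every block is naturally isomorphic to $R_G\times\id_E$ for some retract $E$. Its forest is the single edge with $L_u=A$ and $L_v=B$.
\end{prop}

\begin{proof}
Let $T=T_{I,J}$ and $c=i_1=j_k$. For $G=(\Z/2)_B$ we have $T(x,y)=(x,y+Cx)$, where $C$ is idempotent of rank one. By (\ref{terms}), $|\tilde A|=1$ and $|\tilde B|=2$. For $G=(\Z/2)_A$ we find in the same way $|\tilde A|=2$ and $|\tilde B|=1$. So the forest of $T$ has just two vertices not labelled $1$, namely $u\in U$ labelled $A$ and $v\in V$ labelled $B$. By admissibility, either it is the edge $(u,v)$, or it consists of two edges that join $u$ and $v$ to leaves labelled $1$.

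In the second case $G^\F$ is the direct product $A\times B$, and $T$ satisfies the identity
\begin{align}\label{ident}
(x*y)\circ z=x\circ z .
\end{align}
Consider the set of $x\in G^n$ with $x_i\in A$ for $i\in I\setminus\{c\}$ and $x_j\in B$ for $j\in J\setminus\{c\}$. We have $R_G(a,y)=(a\,p(y)^{-1},y)$ for $a\in A$, and $R_G(x,b)=(x,q(x)b)$ for $b\in B$. So $T$ restricts to this set, and there the only letter that changes $x_c$ or $y_c$ is $R_{c,n+c}$. Therefore (\ref{ident}) would hold for $R_G$, giving $q(ba^{-1})=b$ for all $a\in A$, $b\in B$. This fails for the symmetric group $G$ of order $6$, with $|A|=2$ and $|B|=3$.
\end{proof}

Thus, on factorized groups, the compositions of Theorem \ref{words} give only direct powers of $R_G$ times an identity factor. Every forest with a component other than the edge of Proposition \ref{blocks} gives a construction that is not naturally isomorphic to any of them.

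\appendix

\section{Proof of Lemma \ref{free}}\label{app}

Let $F$ be free on $x_1,\dots,x_n$, and put $a_i=p(x_i)$, $b_i=q(x_i)$. A morphism $F\to G$ is the same as a choice of images of the $a_i$ in $A$ and of the $b_i$ in $B$. This description is symmetric in $A$ and $B$, so it is enough to prove one of the two forms of each statement.

We begin with part A; the map $\delta$ is a non-abelian version of the Fox derivative. Any subgroup of $F$ that contains $A_F$ is closed under $p$ and $q$. Hence $A_F$ and $b_1,\dots,b_n$ generate $F$ as a group. Let $M$ be the free group on the symbols ${}^gm_i$, with $g\in F$ and $i\le n$. As a group, the $B$-extension is a free product,
\[
M\rtimes F=F*\langle m_1,\dots,m_n\rangle=F*\langle m_1b_1,\dots,m_nb_n\rangle ,
\]
whose second factor is free on the listed elements. Define the morphism $\delta$ by $a_i\mapsto a_i$, $b_i\mapsto m_ib_i$. It is a section of the projection. Since it maps $A_F$ into $A_F$, it is the identity on $A_F$.

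Therefore $\delta$ sends a reduced word in $A_F$ and the $b_i^{\pm1}$ to the same reduced word in $A_F$ and the $(m_ib_i)^{\pm1}$. The result lies in $F$ only if no $b_i$ occurs. This proves part A. It also shows, together with its symmetric form, that
\begin{align}\label{freeprod}
F=A_F*\langle b_1,\dots,b_n\rangle=B_F*\langle a_1,\dots,a_n\rangle ,
\end{align}
where the second factors are free on the listed elements.

For part B we must show that each $t\neq1$ in $F$ has a non-trivial image in some finite factorized group. Replacing $t$ by $p(t)$ or $q(t)$, and using the symmetry, we may assume that $t\in A_F$.

Every conjugate of $B_F$ has the form $aB_Fa^{-1}$ with $a\in A_F$, so it meets $A_F$ trivially. By (\ref{freeprod}) and the Kurosh subgroup theorem, $A_F$ is a free group. In particular it is residually finite.

The group $F$ acts on $A_F\cong F/B_F$ by $g\cdot a=p(ga)$. Here $A_F$ acts by left translations, and $B_F$ fixes $1$. Write $t$ as a formula in $x_1,\dots,x_n$, and let $g_1,\dots,g_k\in F$ be the values of all its subformulas. Write each $q(g_j)$ as a word in $A_F$ and the $b_i^{\pm1}$, and apply this word to the point $1$, one letter at a time. Let $Z\subset A_F$ be the finite set that consists of $1$, $t$ and all the points visited.

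Choose a homomorphism $\lambda$ from $A_F$ to a finite group $H$ which is injective on $Z$. For each $i$, extend the partial injection
\[
\lambda(z)\mapsto\lambda(b_i\cdot z)\qquad(z\in Z,\ b_i\cdot z\in Z)
\]
to a permutation $\beta_i$ of $H$. The group $\mathrm{Sym}(H)$ is factorized by the left translations and the stabilizer of $1$. By (\ref{freeprod}) there is a group homomorphism $f:F\to\mathrm{Sym}(H)$ that sends $a\in A_F$ to the translation by $\lambda(a)$, and $b_i$ to $\beta_i$.

By the choice of $Z$, each $f(q(g_j))$ fixes $1$. Hence $f(p(g_j))=p(f(g_j))$ and $f(q(g_j))=q(f(g_j))$ for every $j$. By induction on subformulas, the morphism $F\to\mathrm{Sym}(H)$ with $x_i\mapsto f(x_i)$ agrees with $f$ on all the $g_j$. So it sends $t$ to the translation by $\lambda(t)\neq1$, and part B follows.

\end{document}
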